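# BSDES WITH A DEGENERATE FSDE AND A NONLINEAR DRIVER: SHARP GRADIENT BOUNDS AND REGULARITY OF THE MARTINGALE INTEGRAND

Claude

*Autonomous unpublished manuscript*

We study decoupled forward–backward SDEs whose volatility may *vanish*, whose terminal function is only *measurable*, and whose driver is *nonlinear* in $z$. Zhang (2005) treated scalar equations with a driver linear in $z$ and a volatility that is Hölder continuous in time of order greater than $1/2$, and he left the nonlinear case open. We settle it, for coefficients that are Lipschitz in space and measurable in time. The local Lipschitz constant of the solution to the associated PDE has the sharp order $V^{-1/2}$, where $V$ is the variance accumulated along the characteristic of the drift. We determine exactly where the solution is differentiable for all data and prove a representation formula there. For continuous volatility, the martingale integrand has at most one discontinuity along each path. The Brownian motion and the backward component may have any dimension. So may the forward component, if the singular values of the volatility are comparable. This condition cannot be dropped: in a two-dimensional example with smooth volatility, the martingale integrand blows up on a set of times of almost full measure.

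## 1. Introduction

For $(t,x)\in[0,T]\times\mathbb R^n$, consider the system

$$
\begin{aligned}
X_s&=x+\int_t^s b(q,X_q)\,dq+\int_t^s\sigma(q,X_q)\,dW_q,\\
Y_s&=g(X_T)+\int_s^T f(q,X_q,Y_q,Z_q)\,dq-\int_s^T Z_q\,dW_q,
\end{aligned}\tag{1.1}
$$

where $W$ is a $d$-dimensional Brownian motion and $Y$ takes values in $\mathbb R^m$. Put $u(t,x)\triangleq Y_t$. For smooth data, Pardoux and Peng [10] proved that $u$ solves

$$
u_t+\tfrac12\operatorname{tr}(\sigma\sigma^*\nabla^2u)+\nabla u\,b+f(t,x,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=g,\tag{1.2}
$$

and that

$$
Y_s=u(s,X_s),\qquad Z_s=(\nabla u\,\sigma)(s,X_s).\tag{1.3}
$$

In financial models $Z$ describes the hedge, so one wants to know whether its paths are continuous. When $\sigma$ is uniformly nondegenerate, formulas of Bismut–Elworthy type reduce the smoothness required of $g$; see [6] and [8].

Zhang [14] allowed a degenerate $\sigma$ and a discontinuous $g$ at the same time. His main result, Theorem 5.2, says that $u$ is locally Lipschitz in $x$ wherever the characteristic of the drift meets the set $\{\sigma\ne0\}$. It gives a representation of $u_x$ on $\{\sigma\neq0\}$, and it implies that $Z$ is continuous up to a stopping time and zero afterward. He assumes that $n=m=d=1$, that $b$ and $\sigma$ are $C^1$ in $x$, that $\sigma$ is Hölder continuous in $t$ of order greater than $1/2$, and that $f$ is linear in $z$. He raises the nonlinear case as an open question after his Remark 5.4, and he also leaves higher dimensions open.

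Later work covers nonlinear drivers under structural conditions on the forward equation. Crisan and Delarue [2] treat smooth vector fields satisfying the UFG condition. Richou [11] bounds $Z$ when $\sigma$ depends only on time and satisfies a differential inequality involving $\nabla b$. Fan, Röckner and Zhang [5] start from a Bismut formula for $X$ valid on every time interval. These conditions fail for general coefficients of the kind considered in [14], and to our knowledge the question has remained open.

We answer it here. Define the characteristic and the variance accumulated along it by

$$
\eta^{t,x}_s=x+\int_t^s b(q,\eta^{t,x}_q)\,dq,\qquad V(t,r,x)\triangleq\int_t^r|\sigma(s,\eta^{t,x}_s)|^2\,ds.\tag{1.4}
$$

If $|g|\le\psi$ with $\psi$ of polynomial growth, we show that

$$
|\nabla u(t,x)|\le\frac{C\psi(x)}{1\wedge\sqrt{V(t,T,x)}},\tag{1.5}
$$

in the sense of a local Lipschitz bound. The order in $V$ is optimal for every $b$ and $\sigma$ and at every point. We prove that $u(t,\cdot)$ is differentiable at $x$ for all data exactly when $V(t,r,x)>0$ for all $r>t$, and we extend Zhang's representation formula to these points. No regularity in time is needed for this. When $\sigma$ is continuous, $Z$ is continuous except possibly at one stopping time. For payoffs such as digital options even this discontinuity does not occur before $T$.

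For $n=1$ no structural condition is imposed. For $n\ge2$ we assume that the singular values of $\sigma$ are comparable, so that the noise may vanish, but only in all directions together. Examples show that the theorem fails without this condition. We do not claim that the condition is necessary, and it excludes the hypoelliptic equations covered by [2] and [5].

The proof rests on a pathwise alternative. Either $X$ stays near its characteristic, and then it receives variance of order $V$, or it moves away, which it can only do by means of the noise. This lets us build an adapted cutoff that falls from $1$ to $0$ at a rate proportional to $|\sigma(s,X_s)|^2$. Multiplying the differentiated BSDE by the cutoff removes $\nabla g$ and leaves a source term controlled by $Z$. Two ideas are borrowed. Cutoffs defined through an exploding clock go back to Thalmaier [12] and Thalmaier and Wang [13]. Pointwise bounds obtained from $\int|Z|^2ds$ appear in Delbaen, Hu and Bao [3] and in [11]. The function $\eta$, the set $\Gamma^0$, the time $\tau$ and the scalar form of the weight $N$ below come from [14].

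Section 2 collects assumptions and standard facts. Section 3 proves the estimates for regular data. Section 4 states and proves the main theorem, and Section 5 gives the counterexamples.

## 2. Preliminaries

We work with the augmented filtration of $W$. Norms of vectors and matrices are Euclidean, and $^*$ denotes transposition. Our *Standing Assumptions* are the following, with $K\ge1$.

(A1) $b$ and $\sigma$ are Borel and $K$-Lipschitz in $x$, and $|b(t,0)|+|\sigma(t,0)|\le K$.

(A2) $f$ is Borel, $|f(t,0,0,0)|\le K$, and
$$|f(t,x,y,z)-f(t,x',y',z')|\le K\big[(1+|z|)|x-x'|+|y-y'|+|z-z'|\big].$$

(A3) $g$ is Borel and $|g(x)|\le\psi(x)\triangleq K(1+|x|^{p_0})$ for some $p_0\ge1$.

(A4) $|\sigma(t,x)|\le K|\sigma(t,x)^*e|$ for every unit vector $e\in\mathbb R^n$.

Assumption (A2) covers all Lipschitz drivers, as well as the drivers $f_1(t,x,y)+f_2(t,x)z$ of [14]. *Assumption* (A4) *is automatic when $n=1$.* Under (A4), the matrix $\hat\sigma\triangleq|\sigma|^2\sigma^*(\sigma\sigma^*)^{-1}$, set equal to $0$ when $\sigma=0$, is a continuous function of $\sigma$ and satisfies

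$$\sigma\hat\sigma=|\sigma|^2I,\qquad|\hat\sigma|\le\sqrt nK|\sigma|.$$

Constants $C$ and $c$ depend only on $K,T,p_0$ and the dimensions, and $C_p$ may also depend on $p$. All estimates hold with the same constants when $T$ is replaced by an earlier horizon. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|Z\|_{\mathcal H^p}\triangleq\|(\int_t^T|Z_s|^2ds)^{1/2}\|_p$. The initial point $(t,x)$ is usually omitted from the notation. We put

$$
\gamma_s\triangleq\sigma(s,X_s),\quad\hat\gamma_s\triangleq\hat\sigma(s,X_s),\quad\Lambda_r\triangleq\int_t^r|\gamma_s|^2ds,\quad\Theta_s\triangleq(s,X_s,Y_s,Z_s),
$$

$$
V(t,x)\triangleq V(t,T,x),\quad\ell(t,x)\triangleq1\wedge\sqrt{V(t,x)},\quad\nu(t,x)\triangleq\|g(X_T)-Eg(X_T)\|_4,
$$

and $P_{t,r}\phi(x)\triangleq E\phi(X^{t,x}_r)$.

The first lemma is a routine consequence of the Burkholder–Davis–Gundy and Gronwall inequalities. For (2.1), use $|\gamma_s|\le|\sigma(s,\eta_s)|+K|X_s-\eta_s|$. For (2.3), apply Itô's formula to $(\varepsilon+|X^{t,x}-X^{t,x'}|^2)^{-1}$.

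**Lemma 2.1.** *Assume* (A1) *and let $K_1\triangleq K\sqrt Te^{KT}$. Then $V$ is continuous, $\sqrt V$ is $K_1$-Lipschitz in $x$, and $\sqrt V\le C\psi(x)$. For $p\ge2$ and $t\le r\le T$,*

$$\Big\|\sup_{[t,r]}|X-\eta|\Big\|_p+\|\Lambda_r^{1/2}\|_p\le C_p\sqrt{V(t,r,x)},\tag{2.1}$$

$$\Big\|\sup_{[t,T]}\psi(X)\Big\|_p\le C_p\psi(x),\qquad\Big\|\sup_{[t,r]}|X-x|\Big\|_p\le C_p\psi(x)\sqrt{r-t},\tag{2.2}$$

$$E|X_r^{t,x}-X_r^{t,x'}|^{-2}\le C|x-x'|^{-2}.\tag{2.3}$$

The next estimate is proved in [1], Section 3.

**Lemma 2.2.** *Let $p\ge2$. Suppose that $Y_s=\xi+\int_s^TF_q\,dq-\int_s^TZ_q\,dW_q$ on $[t,T]$, with $\sup|Y|\in L^p$ and $|F|\le\alpha+K(|Y|+|Z|)$ for a process $\alpha\geq 0$. Then*

$$\big\|\sup|Y|\big\|_p+\|Z\|_{\mathcal H^p}\le C_p\Big(\|\xi\|_p+\Big\|\int_t^T\alpha_s\,ds\Big\|_p\Big).$$

In particular, the solution of (1.1) satisfies

$$|u(t,x)|+\big\|\sup|Y|\big\|_p+\|Z\|_{\mathcal H^p}+\|f(\Theta)\|_{\mathcal H^p}\le C_p\psi(x).\tag{2.4}$$

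Let $\sigma_i$ be the columns of $\sigma$, and let $\nabla X$ solve

$$\nabla X_s=I+\int_t^s\nabla b(q,X_q)\nabla X_q\,dq+\sum_i\int_t^s\nabla\sigma_i(q,X_q)\nabla X_q\,dW^i_q.\tag{2.5}$$

Then $\|\sup|\nabla X|\|_p\le C_p$ and $\|\sup_{[t,r]}|\nabla X-I|\|_2\le C\sqrt{r-t}$. For the last lemma, see [10] and [4], Sections 2 and 4.

**Lemma 2.3.** *Assume* (A1)–(A3), *and that $b,\sigma,f,g$ are $C^1$ in the space variables with bounded derivatives. Then $\nabla u$ exists, is bounded and continuous, and* (1.3) *holds. For a unit vector $e$, put $J\triangleq\nabla Xe$ and $U_s\triangleq\nabla u(s,X_s)J_s$. There is $H\in\mathcal H^2$ such that*

$$dU_s=-\Phi_s\,ds+H_s\,dW_s,\qquad\Phi\triangleq f_x(\Theta)J+f_y(\Theta)U+f_z(\Theta)H.\tag{2.6}$$

## 3. The regular case

We call the data *regular* if they satisfy (A1)–(A4) and the hypotheses of Lemma 2.3, if $b$ and $\sigma$ have bounded $x$-derivatives of every positive order, and if $\sigma\sigma^*\ge\varepsilon I$ for some $\varepsilon>0$. The constants below depend neither on $\varepsilon$ nor on the additional derivative bounds.

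### 3.1. An adapted cutoff

The following lemma does not require regular data.

**Lemma 3.1.** *Assume* (A1) *and $V\triangleq V(t,r,x)>0$. There is a progressively measurable process $k\ge0$ such that*

$$\int_t^rk_s|\gamma_s|^2ds=1\quad\text{a.s.},\qquad\Big\|\sup_{[t,r]}k\Big\|_p\le\frac{C_p}V\quad\text{for all }p\ge1.$$

*In particular, $\|\Lambda_r^{-1}\|_p\le C_p/V$.*

*Proof.* Let $M_s\triangleq\int_t^s\gamma_q\,dW_q$. Gronwall's inequality gives $|X_s-\eta_s|\le e^{KT}\sup_{[t,r]}|M|$ for $s\le r$. Hence, by Minkowski's inequality,

$$\sqrt V\le\sqrt{\Lambda_r}+K_1\sup_{[t,r]}|M|.\tag{3.1}$$

Put $a\triangleq\sqrt V/(1+K_1)$. Until $|M|$ reaches $a$, define

$$G_s\triangleq1-\frac{|M_s|^2}{a^2},\qquad A_s\triangleq\int_t^s\frac{|\gamma_q|^2}{a^2G_q^2}\,dq.$$

For $i\ge2$, let $\theta_i\triangleq r\wedge\inf\{s:A_s\ge1\text{ or }G_s\le1/i\}$. On $[t,\theta_i]$, Itô's formula gives

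$$-\log G_s=L_s+\int_t^s\Big(\frac{|\gamma_q|^2}{a^2G_q}+\frac{2|\gamma_q^*M_q|^2}{a^4G_q^2}\Big)dq\le L_s+3A_s,\qquad L_s\triangleq\int_t^s\frac{2M_q^*\,dM_q}{a^2G_q}.$$

On this interval $\langle L\rangle\le4A\le4$. Therefore $E\sup_{[t,\theta_i]}G^{-p}\le C_p$, uniformly in $i$. By monotone convergence, $\sup_i\sup_{[t,\theta_i]}G^{-1}$ is finite and has $L^p$ norm at most $C_p$. So, almost surely, for all large $i$ the time $\theta_i$ equals $\theta\triangleq r\wedge\inf\{s:A_s\ge1\}$, and $G>0$ on $[t,\theta]$.

If $A_\theta<1$, then $\theta=r$, $\sup_{[t,r]}|M|<a$ and $\Lambda_r\le a^2A_r<a^2$. This contradicts (3.1). Thus $A_\theta=1$, and $k_s\triangleq a^{-2}G_s^{-2}\mathbb 1_{\{s<\theta\}}$ has the required properties. The last claim follows from $1\le\Lambda_r\sup k$. □

### 3.2. Gradient estimates

**Theorem 3.2.** *For regular data and $t<r\le T$,*

$$|\nabla u(t,x)|\le C\,\frac{\nu(t,x)+\sqrt{V(t,x)}}{\ell(t,x)}\le\frac{C\psi(x)}{\ell(t,x)},\tag{3.2}$$

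$$\big|\nabla u(t,x)-\nabla P_{t,r}[u(r,\cdot)](x)\big|\le\frac{C\psi(x)\sqrt{r-t}}{\ell(t,x)}.\tag{3.3}$$

*Proof.* Write $V,\ell,\nu$ for their values at $(t,x)$. We proceed in three steps.

*Step* 1. Let $y$ solve the ODE $y_s=Eg(X_T)+\int_s^Tf(q,\eta_q,y_q,0)\,dq$. By (A2),

$$|f(\Theta_s)-f(s,\eta_s,y_s,0)|\le K(|X_s-\eta_s|+|Y_s-y_s|+|Z_s|).$$

Lemma 2.2 applied to $(Y-y,Z)$, together with (2.1), gives

$$\|Z\|_{\mathcal H^4}\le C(\nu+\sqrt V).\tag{3.4}$$

*Step* 2. Take $k$ from Lemma 3.1 with horizon $T$, and put $h_s\triangleq1-\int_t^sk_q|\gamma_q|^2dq$. Then $0\le h\le1$, $h_t=1$ and $h_T=0$. By (1.3),

$$|\gamma_s|^2U_s=\nabla u(s,X_s)\gamma_s\hat\gamma_sJ_s=Z_s\hat\gamma_sJ_s.$$

So (2.6) yields

$$d(h_sU_s)=-\big(h_s\Phi_s+k_sZ_s\hat\gamma_sJ_s\big)ds+h_sH_s\,dW_s.\tag{3.5}$$

This is a BSDE for $(hU,hH)$ with terminal value zero. Lemma 2.2 applies to it with $\alpha=C|J|(1+|Z|+k|\gamma||Z|)$. Since $\int_t^Tk^2|\gamma|^2ds\le\sup k$, we have

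$$\int_t^T\alpha_s\,ds\le C\sup|J|\,\Big[1+\big(1+\sup k^{1/2}\big)\Big(\int_t^T|Z_s|^2ds\Big)^{1/2}\Big].$$

By Hölder's inequality, Lemma 3.1 and (3.4), the $L^2$ norm of the right side is at most $C(\nu+\sqrt V)/\ell$. The same bound holds for $\|f_x(\Theta)J\|_{\mathcal H^2}$. Lemma 2.2 now gives

$$|U_t|+\|h\Phi\|_{\mathcal H^2}\le C(\nu+\sqrt V)/\ell\le C\psi(x)/\ell.\tag{3.6}$$

As $U_t=\nabla u(t,x)e$, this proves (3.2).

*Step* 3. Let $\bar Y,\bar Z,\bar U$ be the corresponding processes for the problem on $[t,r]$ with driver $0$ and terminal function $u(r,\cdot)$. Then $\bar Y_r=Y_r$ and $\bar U_r=U_r$. With the same $h$, they satisfy (3.5) with $\Phi=0$. Subtracting the two equations and taking expectations, we get

$$U_t-\bar U_t=E\int_t^r\big(h_s\Phi_s+k_s(Z_s-\bar Z_s)\hat\gamma_sJ_s\big)ds.$$

Moreover, $\int_t^r(Z-\bar Z)\,dW=\int_t^rf(\Theta)\,ds-E\int_t^rf(\Theta)\,ds$. Hence (2.4) gives

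$$E\int_t^r|Z-\bar Z|^2ds\le C\psi(x)^2(r-t).$$

Since $\|k\hat\gamma J\|_{\mathcal H^2}\le C/\sqrt V$, the Cauchy–Schwarz inequality and (3.6) prove (3.3). □

**Corollary 3.3.** *For regular data and $t<T$,*

$$|u(t,x)-u(t,x')|\le\frac{C(\psi(x)+\psi(x'))}{\ell(t,x)}\,|x-x'|.\tag{3.7}$$

*If $t'\le t<T$ and $|x|,|x'|\le R$, then, with a constant $C(R)$ that also depends on $R$,*

$$|u(t,x)-u(t',x')|\le\frac{C(R)}{\ell(t,x)}\big(|x-x'|+\sqrt{t-t'}\big).\tag{3.8}$$

*Proof.* If $2K_1|x-x'|\le\ell(t,x)$, then $\ell\ge\ell(t,x)/2$ on the segment from $x$ to $x'$. We integrate (3.2) along it and use the convexity of $\psi$. Otherwise (3.7) follows from $|u|\le C\psi$.

For (3.8), start (1.1) at $(t',x')$ and write $u(t',x')=Eu(t,X_t)+E\int_{t'}^tf(\Theta_s)\,ds$. Then use (3.7), (2.2) and (2.4). □

By approximation, these bounds also hold for $P_{t,r}\phi$, with $V(t,r,x)$ in place of $V(t,x)$, whenever $\phi$ is continuous and $|\phi|\le1$.

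### 3.3. Representation formula

When $V(t,r,x)>0$, define the row vector

$$N_r\triangleq\frac1{\Lambda_r}\int_t^rdW_s^*\,\hat\gamma_s\nabla X_s+\frac1{\Lambda_r^2}\int_t^r\Lambda_s\,(\nabla|\sigma|^2)(s,X_s)\nabla X_s\,ds.\tag{3.9}$$

For $n=d=1$ this is the weight (4.7) of [14]. The second term is at most $C\Lambda_r^{-1/2}\sup|\nabla X|$ in norm. Lemma 3.1, (2.1) and the Burkholder–Davis–Gundy inequality therefore give

$$\|N_r\|_p\le C_p\,V(t,r,x)^{-1/2}.\tag{3.10}$$

**Lemma 3.4.** *For regular data and $t<r\le T$,*

$$\Big|\nabla u(t,x)-E\Big\{g(X_T)N_T+\int_r^Tf(\Theta_s)N_s\,ds\Big\}\Big|\le\frac{C\psi(x)\sqrt{r-t}}{\ell(t,x)}.\tag{3.11}$$

*Proof.* Let $D$ be the Malliavin derivative, $w_s\triangleq\hat\gamma_sJ_s$, and $D_wF\triangleq\int_t^rD_sF\,w_s\,ds$. We have $D_sX_q=\nabla X_q(\nabla X_s)^{-1}\gamma_s$ for $s\le q$ (see [9], Chapter 2). Hence, for $q\le r$,

$$D_wX_q=\Lambda_qJ_q,\qquad D_w\Lambda_r=\int_t^r\Lambda_q(\nabla|\sigma|^2)(q,X_q)J_q\,dq.$$

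Let $\phi\in C^1$ have bounded gradient. As $\Lambda_r\ge\varepsilon(r-t)$, we may apply the duality $E\{D_wF\}=E\{F\int_t^rw^*dW\}$ to $F=\phi(X_r)/\Lambda_r$. This gives

$$\nabla P_{t,r}\phi(x)=E\{\phi(X_r)N_r\}.$$

By (3.10) and locally uniform approximation, the identity extends to continuous $\phi$ of linear growth.

The functions $F_s\triangleq f(s,\cdot,u(s,\cdot),(\nabla u\,\sigma)(s,\cdot))$ are of this kind, uniformly in $s$. Moreover,

$$P_{t,r}[u(r,\cdot)]=P_{t,T}g+\int_r^TP_{t,s}F_s\,ds.$$

By (3.10) we may differentiate under the integral. Then (3.11) follows from (3.3). □

### 3.4. Absolute continuity

Let $|B|$ denote the Lebesgue measure of $B$.

**Lemma 3.5.** *For regular data, $t<r\le T$ and Borel sets $B\subset\mathbb R^n$,*

$$P(X_r\in B)\le\frac{C\psi(x)}{1\wedge\sqrt{V(t,r,x)}}\,|B|^{1/(n+2)}.$$

*Proof.* We may assume that $B$ is open and $0<|B|\le1$. Let $\phi$ be continuous with $0\le\phi\le\mathbb 1_B$, and let $O$ be the ball with center $x$ and radius $\delta\le1$.

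The map $x'\mapsto X_r^{t,x'}$ is a.s. a diffeomorphism ([7], Chapter 4). By Liouville's formula, its Jacobian determinant $\mathcal J(x')$ is the exponential of an Itô process with coefficients bounded by $C$. So $E\mathcal J^{-1}\le C$. The Cauchy–Schwarz inequality and a change of variables give

$$\int_OP_{t,r}\phi\,dx'\le\Big(E\int\phi^2(X_r^{t,x'})\mathcal J\,dx'\Big)^{1/2}\Big(\int_OE\mathcal J^{-1}dx'\Big)^{1/2}\le C|B|^{1/2}\delta^{n/2}.$$

Comparing $P_{t,r}\phi(x)$ with its average over $O$ by means of (3.7), we get

$$P_{t,r}\phi(x)\le\frac{C\psi(x)\,\delta}{1\wedge\sqrt{V(t,r,x)}}+C|B|^{1/2}\delta^{-n/2}.$$

Take $\delta=|B|^{1/(n+2)}$ and let $\phi\uparrow\mathbb 1_B$. □

## 4. The general case

### 4.1. Main results

Define

$$
\begin{aligned}
\Gamma^0&\triangleq\{(t,x):V(t,x)>0\},\\
\Gamma^+&\triangleq\{(t,x):t<T,\ V(t,r,x)>0\text{ for all }r\in(t,T]\},\\
\Gamma&\triangleq\{(t,x):t<T,\ \sigma(t,x)\ne0\},
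\end{aligned}
$$

and $\tau\triangleq\inf\{s\ge t:(s,X_s)\notin\Gamma^0\}$. The set $\Gamma^0$ is relatively open and contains $\Gamma^+$, and $\tau\le T$ is a stopping time.

In (2.5) and (3.9), $\nabla b$ and $\nabla\sigma$ now denote bounded Borel versions of the a.e. derivatives. For $(t,x)\in\Gamma^+$ the choice does not matter, because $X_s$ has a density for every $s>t$ by Lemma 4.4 below.

**Theorem 4.1.** *Assume* (A1)–(A4).

(i) *The function $u$ is continuous in $\Gamma^0$, and* (3.7) *holds for all $(t,x)\in\Gamma^0$ and $x'\in\mathbb R^n$.*

(ii) *The gradient $\nabla u$ exists at every point of $\Gamma^+$, is continuous on $\Gamma^+$, and satisfies* (3.2) *there. If $b,\sigma,f$ are $C^1$ in the space variables, the same is true on all of $\Gamma^0$.*

(iii) *For $(t,x)\in\Gamma^+$, the estimate* (3.11) *holds for all $r\in(t,T]$. In particular,*

$$\nabla u(t,x)=\lim_{r\downarrow t}E\Big\{g(X_T)N_T+\int_r^Tf(\Theta_s)N_s\,ds\Big\}.\tag{4.1}$$

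*If $\int_t^TV(t,s,x)^{-1/2}ds<\infty$, then $E\int_t^T|f(\Theta_s)N_s|\,ds<\infty$ and one may put $r=t$.*

(iv) *Let $\zeta\triangleq\nabla u\,\sigma$ on $\Gamma^+$ and $\zeta\triangleq0$ elsewhere. For every initial point, $Z_s=\zeta(s,X_s)$ holds $ds\times dP$-a.e., and this version of $Z$ vanishes on $[\tau,T]$.*

(v) *Suppose that $\sigma$ is continuous. Then $\Gamma\subset\Gamma^+$, the integrability condition in* (iii) *holds on $\Gamma$, and $\zeta$ is continuous in $\Gamma^0$. Hence $Z$ is continuous on $[t,\tau)$. If in addition $g$ is locally Lipschitz outside a closed Lebesgue null set, then $Z$ is a.s. continuous on $[t,T)$.*

**Remark 4.2.** Theorem 4.1 contains Theorem 5.2 of [14]. For continuous $\sigma$ and $t<T$, our set $\Gamma^0$ is the one defined there. Suppose that $b$ and $\sigma$ are bounded, that $\sigma$ is Hölder continuous in $t$ of any order $\alpha\in(0,1]$, and that $\max_{s\ge t}|\sigma(s,\eta_s)|\ge1/i$ for some $i\geq1$. Then $V(t,x)\ge c\,i^{-2}\min(i^{-1/\alpha},T-t)$. So (i) gives the local Lipschitz constant

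$$C\,i^{1+1/(2\alpha)}\,\psi(x)/\sqrt{T-t},$$

where $c$ and $C$ now also depend on these bounds. This is the estimate of [14], with an explicit constant. A Lebesgue measurable $g$ is covered too, since $X_T$ either has a density or is deterministic.

**Remark 4.3.** In Example 1 of [14], blow-up of $Z$ is exhibited on the null event $\{X_1=0\}$. By (v), $Z$ is a.s. continuous in that example. Example 3 below shows that blow-up at $\tau$ can nevertheless have probability one.

### 4.2. Approximation

We append $n$ independent coordinates to $W$ and $n$ zero columns to $\sigma$, and we let $f$ ignore the new columns of $z$. This changes neither $u$ nor $N$, and the new columns of $Z$ vanish.

Mollify in the space variables only, with a kernel supported in the ball of radius $1/j$. Let $\pi_j$ be the projection onto the ball of radius $j$.

- Let $b^j$, $f^j$ and $g^j$ be the mollifications of $b$, $f(t,x,y,\pi_jz)$ and $g\mathbb 1_{\{|x|\le j\}}$.
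- Let $\sigma^j$ be the mollification of $\sigma$, with the $n$ zero columns replaced by $j^{-1}I$.

Then $|b^j-b|+|\sigma^j-\sigma|\le C/j$ and $|\sigma^{j*}e|\ge1/j$ for unit vectors $e$. Consequently

$$|\sigma^j|\le K|\sigma^*e|+C/j\le C|\sigma^{j*}e|.$$

So these data are regular and satisfy (A1)–(A4) with a constant independent of $j$. The associated objects carry the superscript $j$. We have $|\sqrt{V^j}-\sqrt V|\le C/j$, and $\sup|X^j-X|\to0$ in every $L^p$.

**Lemma 4.4.** (a) *If $V(t,r,x)>0$, then $X_r$ has a density. If moreover $\phi_j\to\phi$ Lebesgue-a.e. for Borel functions $\phi_j,\phi$, then $\phi_j(X_r^j)\to\phi(X_r)$ in probability.*

(b) *If $(t,x)\in\Gamma^0$, then $g^j(X^j_T)\to g(X_T)$ in every $L^p$ and $u^j(t,x)\to u(t,x)$. Also $Z^j\to Z$ and $f^j(\Theta^j)\to f(\Theta)$ in $\mathcal H^2$.*

*Proof.* (a) By Lemma 3.5, $P(X^j_r\in B)\le C_0|B|^{1/(n+2)}$ for large $j$, with $C_0$ independent of $j$ and $B$. This bound passes to $X_r$, first for open sets and then for Borel sets.

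Given $\varepsilon>0$, the theorems of Egorov and Lusin therefore provide a compact set on which $\phi$ is continuous and $\phi_j\to\phi$ uniformly, and which contains both $X_r^j$ and $X_r$ with probability at least $1-\varepsilon$ for all large $j$. The claim follows.

(b) The first assertion follows from (a) and (2.2). The process $f^j(s,X^j_s,Y_s,Z_s)-f(\Theta_s)$ tends to zero in measure and is bounded by $C(1+|X^j|+|X|+|Y|+|Z|)$. So it tends to zero in $\mathcal H^2$. Now apply Lemma 2.2 to $Y^j-Y$. □

### 4.3. Convergence of the gradients

Given $(t_0,x_0)$, let $Q_\varepsilon$ be the set of $(t,x)\in[0,T]\times\mathbb R^n$ with $|t-t_0|\le\varepsilon$ and $|x-x_0|\le\varepsilon$.

**Lemma 4.5.** *Let $(t_0,x_0)\in\Gamma^+$, or let $(t_0,x_0)\in\Gamma^0$ and $b,\sigma,f$ be $C^1$ in the space variables. Then $u(t_0,\cdot)$ is differentiable at $x_0$, and*

$$\lim_{\varepsilon\to0}\limsup_{j\to\infty}\sup_{Q_\varepsilon}|\nabla u^j-\nabla u(t_0,x_0)|=0.\tag{4.2}$$

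*Proof.* Choose $\delta>0$ with $Q_{2\delta}\subset\Gamma^0$. By (3.2), there is $L$ such that $|\nabla u^j|\le L$ on $Q_{2\delta}$ for large $j$.

*Step* 1. It suffices to prove that

$$\lim_{\varepsilon\to0}\limsup_{j\to\infty}\operatorname*{osc}_{Q_\varepsilon}\nabla u^j=0.\tag{4.3}$$

Indeed, let $A$ be a limit point of $\nabla u^j(t_0,x_0)$. By (4.3), the mean value inequality and Lemma 4.4(b),

$$u(t_0,x)-u(t_0,x_0)-A(x-x_0)=o(|x-x_0|).$$

So $A=\nabla u(t_0,x_0)$. The limit point is therefore unique, and (4.2) follows.

*Step* 2. Let $(t_0,x_0)\in\Gamma^+$. Fix $r\in(t_0,t_0+\delta)$ and $\varepsilon<r-t_0$. Start the $j$th system at $(t,x)\in Q_\varepsilon$, and drop the index $j$ from its processes. Constants $C_0$ may depend on $\delta,L,x_0$, but not on $j,r,\varepsilon$.

Let $\theta\triangleq r\wedge\inf\{s\ge t:|X_s-x_0|\ge2\delta\}$. By (2.2), $P(\theta<r)\le C_0(r-t)$. On $[t,\theta]$ we have $|Z|\le C_0$ and $|U|\le L|J|$. Lemma 2.2, applied to (2.6) stopped at $\theta$, gives $E\int_t^\theta|\Phi|^2ds\le C_0$. Hence

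$$|U_t-EU_\theta|\le C_0\sqrt{r-t}.$$

Let $\phi^j$ be the projection of $\nabla u^j(r,\cdot)$ onto the ball of radius $L$. On $\{\theta=r\}$ we have $U_\theta=\phi^j(X_r)J_r$. So

$$E|U_\theta-\phi^j(X_r)e|\le L\,E|J_\theta-e|+2L\,P(\theta<r)\le C_0\sqrt{r-t}.$$

We conclude that $|\nabla u^j(t,x)-P^j_{t,r}\phi^j(x)|\le C_0\sqrt{r-t}$. The function $\phi^j$ is continuous and bounded by $L$, so (3.8) with horizon $r$ yields

$$\operatorname*{osc}_{Q_\varepsilon}\nabla u^j\le C_0\sqrt{r-t_0+\varepsilon}+\frac{C_0\sqrt\varepsilon}{\min_{(t,x)\in Q_\varepsilon}\big(1\wedge\sqrt{V^j(t,r,x)}\big)}.$$

Since $V(t_0,r,x_0)>0$, we obtain (4.3) by letting $j\to\infty$, then $\varepsilon\to0$, and then $r\downarrow t_0$.

*Step* 3. Let the coefficients be $C^1$ and $(t_0,x_0)\in\Gamma^0\setminus\Gamma^+$. Write $\eta=\eta^{t_0,x_0}$, and let $r$ be the last time at which $V(t_0,r,x_0)=0$. Then $(r,\eta_r)\in\Gamma^+$, and $V(s,\eta_s)=V(t_0,x_0)$ on $[t_0,r]$. By (3.2), (3.8) and Lemma 4.4(b), the graph of $\eta$ over $[t_0,r]$ has a neighborhood on which $\nabla u^j$ is bounded uniformly in large $j$ and $u^j\to u$ uniformly.

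Let $(t_j,x_j)\to(t_0,x_0)$, and start the $j$th system at $(t_j,x_j)$. Let $\theta_j$ be the minimum of $r$ and the exit time from this neighborhood. Up to time $r$, the process $X^j$ converges uniformly in probability to $\eta$. So $P(\theta_j=r)\to1$. Before $\theta_j$ the process $Z^j$ is bounded, and $\Theta^j_s\to(s,\eta_s,u(s,\eta_s),0)$ in measure, because $\sigma(s,\eta_s)=0$ for a.e. $s\in[t_0,r]$.

For each time, the derivatives of $b^j,\sigma^j,f^j$ converge locally uniformly in space. Hence $J^j$ converges to $J=\nabla Xe$, with (2.5) taken along $\eta$. The coefficients of (2.6), multiplied by $\mathbb 1_{[t_j,\theta_j]}$, are bounded and converge in measure. By (4.2) at $(r,\eta_r)$, we also have $U^j_{\theta_j}\to\nabla u(r,\eta_r)J_r$ in $L^2$.

Lemma 2.2 now shows that $U^j_{t_j}=\nabla u^j(t_j,x_j)e$ converges to the initial value of the limiting linear BSDE. This value does not depend on the sequence $(t_j,x_j)$, which proves (4.3). □

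### 4.4. Proof of Theorem 4.1

(i) By Lemma 4.4(b), the bounds (3.7) and (3.8) pass to the limit when both points lie in $\Gamma^0$. If $(t,x')\notin\Gamma^0$, then $\ell(t,x)\le K_1|x-x'|$, and (3.7) follows from $|u|\le C\psi$.

(ii) Lemma 4.5 gives differentiability, and also $\nabla u^j\to\nabla u$ at each point of the set in question. Continuity on that set then follows from (4.2). The bound (3.2) passes to the limit because $\nu^j\to\nu$ and $V^j\to V$.

(iv) Since $V(\tau,X_\tau)=0$, the curve $\eta^{\tau,X_\tau}$ solves the forward equation after $\tau$. By uniqueness, $X_s=\eta_s^{\tau,X_\tau}$ for $s\ge\tau$. Thus $V(s,X_s)=0$ and $\zeta(s,X_s)=0$ for such $s$. The data of the BSDE on $[\tau,T]$ are then $\mathcal F_\tau$-measurable. Solving it as an ODE gives an adapted solution with $Z=0$, so by uniqueness $Z=0$ on $[\tau,T]$.

It remains to consider $s<\tau$, and we may assume $(t,x)\in\Gamma^0$. Almost every $s$ is a Lebesgue point of $\sigma(\cdot,x')$ for all rational $x'$. At such $s$, (A1) gives

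$$\frac{V(s,r,x')}{r-s}\to|\sigma(s,x')|^2\quad\text{as }r\downarrow s,\text{ for every }x'.$$

So, for a.e. $s$, the condition $\sigma(s,x')\ne0$ implies $(s,x')\in\Gamma^+$.

Along a subsequence, $X^j\to X$ uniformly a.s. and $Z^j_s=(\nabla u^j\sigma^j)(s,X^j_s)\to Z_s$ a.e. If $\gamma_s\ne0$, the limit equals $\zeta(s,X_s)$ by (4.2). If $\gamma_s=0$ and $s<\tau$, then $\nabla u^j(s,X^j_s)$ stays bounded by (3.2), and the limit is $0=\zeta(s,X_s)$.

(iii) Let $(t,x)\in\Gamma^+$. For each $s>t$, Lemma 4.4(a) shows that $\nabla b^j(s,X_s^j)\to\nabla b(s,X_s)$ and $\nabla\sigma^j(s,X_s^j)\to\nabla\sigma(s,X_s)$ in probability. These quantities are bounded, so $\sup|\nabla X^j-\nabla X|\to0$ in every $L^p$. Also $\hat\gamma^j\to\hat\gamma$ in every $\mathcal H^p$, and $\Lambda_s^j\to\Lambda_s>0$. Hence $N_s^j\to N_s$ in probability.

By (3.10), this convergence holds in $L^2(\Omega)$ at $s=T$, and in $L^2([r,T]\times\Omega)$ for each $r>t$. Together with Lemmas 4.4(b) and 4.5, this lets us pass to the limit in (3.11). Then (4.1) follows.

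Now assume the integrability condition. By (ii), there are $\delta,L>0$ such that $|\zeta(s,x')|\le L$ when $t\le s\le t+\delta$ and $|x'-\eta_s|\le\delta$. By (iv), (2.2), (2.4) and (3.10), it is enough to treat the term $|Z_s||N_s|$ on the event $B_s\triangleq\{|X_s-\eta_s|>\delta\}$. We have

$$E\int_t^T|Z_s||N_s|\mathbb 1_{B_s}ds\le\|Z\|_{\mathcal H^2}\Big(\int_t^T\|N_s\|_4^2\,P(B_s)^{1/2}ds\Big)^{1/2}.$$

This is finite, since $\|N_s\|_4^2\le C/V(t,s,x)$ and, by (2.1), $P(B_s)^{1/2}\le C\delta^{-2}V(t,s,x)$.

(v) If $\sigma$ is continuous and $(t,x)\in\Gamma$, then $V(t,r,x)/(r-t)\to|\sigma(t,x)|^2>0$ as $r\downarrow t$. This gives the first two claims. By (ii), $\zeta$ is continuous on the relatively open set $\Gamma$. It is continuous at points of $\Gamma^0\setminus\Gamma$ because $|\zeta|\le C\psi|\sigma|/\ell$.

For the last claim we may assume $(t,x)\in\Gamma^0$. Then $X_T$ has a density, so $g$ is a.s. Lipschitz near $X_T$. Fix such a path with $\tau<T$. There are a constant $L$ and a neighborhood $O$ of $X_T$ such that

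$$|g(y')-g(y)|\le L\psi(y')|y'-y|\qquad\text{for all }y\in O,\ y'\in\mathbb R^n.$$

By (2.1) and (2.2), $\nu(s,x')\le CL\psi(x')\sqrt{V(s,x')}$ whenever $\eta_T^{s,x'}\in O$.

As $s\uparrow\tau$, we have $\eta_T^{s,X_s}\to\eta_T^{\tau,X_\tau}=X_T$. So the first inequality in (3.2) shows that $|\zeta(s,X_s)|\le L'|\gamma_s|$ for $s$ near $\tau$, with $L'$ depending on the path. Finally, $V(\tau,X_\tau)=0$ and the continuity of $\sigma$ force $\gamma_\tau=0$. Thus $Z_s\to0=Z_\tau$. □

## 5. Sharpness and counterexamples

### 5.1. The rate and the sets $\Gamma^0$ and $\Gamma^+$

**Proposition 5.1.** *Let $b,\sigma$ satisfy* (A1), *let $m=1$, and fix $(t,x)$ with $t<T$.*

(i) *For $f=0$, there is an indicator function $g$ such that $u(t,x)-u(t,x')\ge\frac12$ whenever $|x'-x|>C\sqrt{V(t,x)}$.*

(ii) *If $(t,x)\notin\Gamma^+$, there is a Lipschitz driver $f$ such that, with $g=0$, the function $u(t,\cdot)$ is not differentiable at $x$.*

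By (i), $u(t,\cdot)$ can be discontinuous at any point outside $\Gamma^0$. At any point of $\Gamma^0$, its difference quotients can be as large as $cV(t,x)^{-1/2}$. So the order in (3.7) cannot be improved for any $b$ and $\sigma$.

*Proof.* (i) By (2.1), we have $P(|X_T-\eta_T|>a)\le\frac18$ for $a=C_1\sqrt{V(t,x)}$ and a suitable constant $C_1$. Let $g$ be the indicator of the closed ball with center $\eta_T$ and radius $a$. Then $u(t,x)\ge\frac78$. By (2.3),

$$u(t,x')\le\tfrac18+P\big(|X_T^{t,x'}-X_T^{t,x}|\le2a\big)\le\tfrac18+Ca^2|x-x'|^{-2}.$$

The right side is at most $\frac38$ in the stated range.

(ii) Choose $r>t$ with $V(t,r,x)=0$, and put $f(s,x')\triangleq|x'-\eta^{t,x}_s|\mathbb 1_{[t,r]}(s)$. Since $X^{t,x}=\eta^{t,x}$ on $[t,r]$, we have $u(t,x)=0$. On the other hand, (2.3) and Jensen's inequality give

$$u(t,x')=\int_t^rE|X_s^{t,x'}-X_s^{t,x}|\,ds\ge c(r-t)|x'-x|.\qquad\square$$

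### 5.2. Failure without (A4)

In the next two examples $n=d=2$, $m=1$, $T=1$, $b=0$, $f=0$, and

$$\sigma(t,x)=\operatorname{diag}(\varphi(t,x_2),1).$$

Fix smooth functions $\beta,\chi:\mathbb R\to[0,1]$. We require $\beta=1$ on $[-1,1]$ and $\beta=0$ outside $[-2,2]$, and $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.

**Example 1.** *The function $u$ can be discontinuous at a point where $\int_t^T\sigma\sigma^*(s,\eta_s)\,ds$ is positive definite.*

*Proof.* Take $\varphi(t,y)=\beta(8t-4)\chi(y)$ and $g=\mathbb 1_{\{x_1>0\}}$. The matrix is positive definite at $(t,x)=(0,0)$. Given $W^2$, the variable $X^1_1$ is Gaussian with variance $\int_0^1\varphi^2(s,W_s^2)\,ds$. This variance vanishes with positive probability, and $x_1\mapsto u(0,x_1,0)$ jumps at $0$ by that probability. □

**Example 2.** *Let $S\subset(0,1)$ be nonempty, compact and nowhere dense. There are a bounded smooth $\varphi$ with bounded derivatives of all orders and a bounded continuous $g$ with the following property. Almost surely, the process $Z$ started from $(0,0)$ is essentially unbounded in every neighborhood of every point of $S$.*

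Here $\tau=1$, and $S$ may have measure arbitrarily close to $1$.

*Proof.* Choose distinct points $t_k\in(0,1)\setminus S$ whose set of limit points is $S$. Choose $d_k>0$ so that the intervals $[t_k-2d_k,t_k+2d_k]$ are disjoint and lie in $(0,1)$. Put

$$p_k\triangleq P\big(W^2_s-W^2_{t_k}\ge2k\text{ for all }s\in[t_k+2d_k,1]\big)>0,\qquad\delta_k\triangleq d_k\wedge(2^{-k}k^{-3}p_k)^2.$$

With $\varepsilon_k\in(0,1]$ still to be chosen and $\lambda_k\triangleq\varepsilon_k^{-1}\delta_k^{-1/2}$, define

$$\varphi(t,y)\triangleq\sum_{k\ge1}\varepsilon_k\,\beta\Big(\frac{t-t_k}{\delta_k}\Big)\chi(y-k),\qquad g(x)\triangleq\sum_{k\ge1}2^{-k}\cos(\lambda_kx_1).$$

Recursively, take $\varepsilon_k$ so small that the $k$th term of $\varphi$ has $C^k$ norm at most $2^{-k}$ and, for all $i<k$,

$$\lambda_k\ge2\lambda_i,\qquad\varepsilon_k\lambda_i\le1,\qquad\lambda_k\big(e^{-\lambda_k^2\varepsilon_i^2\delta_i/4}+e^{-\lambda_k\varepsilon_i}\big)\le1.\tag{5.1}$$

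For the terminal function $\cos(\lambda_lx_1)$, the solution is $\cos(\lambda_lx_1)\mu_l(t,x_2)$, where

$$\mu_l(t,y)\triangleq E\exp\Big(-\frac{\lambda_l^2}2\int_t^1\varphi^2(s,y+W_s^2-W^2_t)\,ds\Big).$$

We need an upper and a lower bound for these continuous functions.

Let $B_k\triangleq\{(t,y):|t-t_k|\le\delta_k/2,\ y\le k-1\}$. Starting from $B_k$, the integrand $\varphi$ equals $\varepsilon_k$ for a time at least $(\delta_k/2)\wedge\varsigma$, where $\varsigma$ is the hitting time of $1$ by a standard Brownian motion. Since $Ee^{-a^2\varsigma/2}=e^{-a}$, (5.1) gives

$$\lambda_l\mu_l\le1\quad\text{on }B_k,\text{ for }l>k.\tag{5.2}$$

Next start from $(t_k,y)$ with $|y|\le k$. On the event defining $p_k$, the terms of $\varphi$ with index less than $k$ vanish along the path. On that event $\int_{t_k}^1\varphi^2ds\le4\sum_{i\ge k}\lambda_i^{-2}\le8\lambda_k^{-2}$. Hence

$$\mu_k(t_k,y)\ge e^{-4}p_k\qquad\text{for }|y|\le k.\tag{5.3}$$

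The map $g\mapsto Z$ is linear and continuous from the supremum norm to $\mathcal H^2$. By Lemma 2.3, the first component of $Z$ therefore satisfies

$$Z^1_t=-\varepsilon_k\sum_{l\ge1}2^{-l}\lambda_l\sin(\lambda_lX_t^1)\,\mu_l(t,W_t^2)\qquad\text{a.e. on }\{(t,W_t^2)\in B_k\}.\tag{5.4}$$

By (5.1) and (5.2), this series converges uniformly, and the terms with $l\ne k$ contribute at most $1$.

On the event $E_k\triangleq\{\sup|W^2|\le k-1\}$, the right side of (5.4) is thus continuous in $t$ near $t_k$. On $E_k$, and conditionally on $W^2$, the variable $\lambda_kX^1_{t_k}$ is Gaussian with variance at least $\lambda_k^2\varepsilon_k^2\delta_k=1$. So

$$P\big(E_k\cap\{|\sin(\lambda_kX^1_{t_k})|<k^{-2}\}\big)\le Ck^{-2}.$$

By the Borel–Cantelli lemma and (5.3), almost surely for all large $k$, the event $E_k$ occurs and the right side of (5.4) at $t_k$ has modulus at least

$$e^{-4}2^{-k}k^{-2}p_k\delta_k^{-1/2}-1\ge e^{-4}k-1.$$

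Every point of $S$ is a limit point of $(t_k)$, so the claim follows. □

### 5.3. Blow-up at $\tau$

The same construction shows that the exceptional time in Theorem 4.1(v) is needed for general $g$.

**Example 3.** *For $n=m=d=1$ and $b=f=0$, there are a smooth $\sigma=\sigma(t)$ and a bounded continuous $g$ such that $\tau<T$ and $\limsup_{s\uparrow\tau}|Z_s|=\infty$ almost surely.*

*Proof.* In Example 2, take $t_k\uparrow\frac12$, replace $\chi$ by $1$, and discard the second coordinate. Then $\sigma=\varphi(t)$ and $\tau=\frac12$. The terms of index less than $k$ are supported before $t_k$, so (5.3) holds with $p_k=1$. The rest of the proof is unchanged. □
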